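\documentclass[prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Gauss-Bonnet inflation on steep potentials and the swampland}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The swampland criteria ask for a steep potential and a short field excursion, and a Gauss-Bonnet coupling inversely proportional to the potential has been proposed as a way to meet both. Using an exact first order form of the background equations, we find that the proposed examples fail: they give $n_s>0.999$, and inflation does not end. We then show that the idea works, in a stronger form, with a different coupling. For any steep potential obeying a mild regularity condition and any nearly scale invariant scalar spectrum, we construct a coupling and an exact solution which yields this spectrum at leading order. The solution is a local attractor, has no ghost or gradient instability, and exits to Einstein gravity. For $|V_\phi|/V\geq c$ the excursion per $e$-fold lies below the Lyth value by the factor $\sqrt{1+3c^2/2}$, which is optimal at leading order, so the tensor to scalar ratio can be as large as the present observational limit. For example, the quadratic potential gives $n_s=0.974$ and $r=0.01$ with $|V_\phi|/V\geq4$ and $\Delta\phi<0.5$. Whatever the coupling, slowly varying Gauss-Bonnet inflation on a steep potential obeys the consistency relation $r=(12+8V^2/V_\phi^2)\,n_T^2$.
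\end{abstract}
\maketitle

\section{Introduction}

Inflation explains why the universe is so flat and homogeneous \cite{inflation}, and its simplest version needs only one scalar field. If this field descends from quantum gravity, it is conjectured to obey two restrictions. With $8\pi G=1$ and $V_\phi=dV/d\phi$, they are
\begin{itemize}
\item the distance criterion ($\mathcal{SC}$I) \cite{OV}, which limits the range covered by the field,
\begin{equation}
\Delta\phi\leq d,
\end{equation}
\item the de Sitter criterion ($\mathcal{SC}$II) \cite{Obied}, which forbids flat positive potentials,
\begin{equation}
|V_\phi|/V\geq c,
\end{equation}
\end{itemize}
where $c$ and $d$ are of order one. Slow roll in Einstein gravity gives the tensor to scalar ratio $r=8(V_\phi/V)^2$ and the Lyth relation $\Delta\phi=\int\sqrt{r/8}\,dN$ \cite{Lyth}. Hence $\mathcal{SC}$II conflicts with the limit $r<0.036$ \cite{BK}, and $\mathcal{SC}$I disfavors an observable $r$ \cite{Agrawal}.

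Yi and Gong \cite{YG}, building on Ref.~\cite{YGS}, proposed to remove the conflict with the Gauss-Bonnet coupling $\xi=3\lambda/(4V)$ and $1-\lambda\ll1$. They used the standard slow-roll formulas \cite{GS10} and gave two examples with $r<10^{-5}$. The proposal was applied to other potentials in Ref.~\cite{Gashti}, and the criteria were studied for models with luminal gravitational waves in Ref.~\cite{OO}. On the other hand, inflation with an inverse power-law coupling is known not to end \cite{Bruck}, and the standard slow-roll formulas can be inaccurate \cite{Pozdeeva,Mudrunka}. Exact power-law inflation is known for exponential $V$ and $\xi$ \cite{GS09}, but it has no exit. Reconstructions from the observables \cite{Koh,recent} use slow roll and determine the potential together with the coupling. The possibility that a Gauss-Bonnet term violates the Lyth bound was raised in Ref.~\cite{Vazquez} for noncanonical kinetic terms.

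In this paper we keep the steep potential arbitrary and solve for the coupling, without approximating the background. We obtain a complete stable history, including the exit, with a prescribed scalar spectrum and a prescribed $r$. We also find the field excursion and the tensor tilt that any coupling must give. To our knowledge these results are new. They do not rely on the formulas of Ref.~\cite{YG}, which turn out to be invalid when $\mathcal{SC}$II holds.

Section II contains the exact equations, the construction and its predictions. In Sec.~III we reexamine the reciprocal coupling and apply the construction to three potentials. Our conclusions are in Sec.~IV.

\section{The Gauss-Bonnet inflation}

\subsection{The exact equations}

We start from the action
\begin{equation}
S=\frac12\int d^4x\sqrt{-g}\left[R-(\partial\phi)^2-2V(\phi)-\xi(\phi)R^2_{GB}\right],
\end{equation}
where $R^2_{GB}$ is the Gauss-Bonnet invariant. A prime denotes $d/dN$ with $N=\ln a$, and we write $u=\phi'$, $\delta=4H\dot\xi$ and $\epsilon=-H'/H$. In a flat universe the field equations are \cite{GS10}
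\begin{equation}\label{bg}
V=H^2\left(3-3\delta-\tfrac12u^2\right),\qquad (2-\delta)\epsilon=u^2+\delta-\delta'.
\end{equation}
The scalar field equation follows from these when $u\neq0$. We choose the sign of $\phi$ so that $V$ decreases, and define
\begin{equation}
\kappa=-V_\phi/V,\qquad \gamma=\sqrt{3/2}\,\kappa .
\end{equation}

Following Fomin and Chervon \cite{Fomin}, we use $h=H(1-\delta/2)$ in place of $H$. We also introduce
\begin{equation}
\sigma=\frac{\delta}{2-\delta}=s\sin\theta,\qquad v=\sqrt{\frac23}\,\frac{u}{2-\delta}=s\cos\theta,
\end{equation}
so that $H=(1+\sigma)h$ and $\delta=2\sigma/(1+\sigma)$. Equations \eqref{bg} become
\begin{equation}\label{h}
V=3h^2(1-s^2),\qquad -\frac{h'}{h}=E\equiv\sigma+\frac{3v^2}{1+\sigma},
\end{equation}
and $\epsilon=E-\sigma'/(1+\sigma)$. Let $G\equiv-V'/(2V)=\gamma v/(1+\sigma)$. Differentiating the first of Eqs.~\eqref{h} and using the second, we get
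\begin{gather}
ss'=(1-s^2)(G-E)=\frac{1-s^2}{1+\sigma}\,\Phi,\qquad \Phi\equiv\gamma v-\sigma-\sigma^2-3v^2,\label{s}\\
\phi'=\frac{\sqrt6\,v}{1+\sigma}.\label{phi}
\end{gather}
The definition of $\delta$ reads
\begin{equation}\label{xi}
\lambda_{\rm eff}\equiv\frac{4V\xi_\phi}{3\kappa}=\frac{1-s^2}{(1+\sigma)^2}\,\frac{\tan\theta}{\gamma}.
\end{equation}

These steps are reversible. Suppose that smooth functions $\phi,\sigma,v$, with $v>0$ and $s<1$, solve Eqs.~\eqref{s} and \eqref{phi}. Define $h$ by the first of Eqs.~\eqref{h} and $\xi(\phi)$ by integrating Eq.~\eqref{xi}. Then Eqs.~\eqref{bg} hold exactly. We thus have two equations for three functions, and the remaining freedom is the choice of coupling.

The kinetic coefficients and squared speeds of the scalar and tensor perturbations are \cite{Hwang,GS10}, with $D=\delta/(1-\delta)$,
\begin{gather}
Q_s=\frac{u^2+\frac32\delta D}{(1-D/2)^2},\qquad
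c_s^2=1-\frac{D^2\left[2\epsilon+\frac12(\delta-5\epsilon\delta-\delta')\right]}{u^2+\frac32\delta D},\nonumber\\
Q_T=1-\delta,\qquad c_T^2=1+\frac{\delta-\delta'-\epsilon\delta}{1-\delta}.
\end{gather}
Eliminating $\delta'$ with Eq.~\eqref{bg}, we obtain
\begin{gather}
Q_s=\frac{6(1-\sigma)\left[(1+\sigma)\sigma^2+(1-\sigma)v^2\right]}{(1+\sigma)^2(1-2\sigma)^2},\qquad Q_T=\frac{1-\sigma}{1+\sigma},\label{Q}\\
c_s^2=1-2W\left(\epsilon-\frac{v^2}{1-\sigma^2}\right),\qquad c_T^2=1+2\epsilon-\frac{6v^2}{1-\sigma^2},\label{c}
\end{gather}
where $W=(1+\sigma)\sigma^2/[(1+\sigma)\sigma^2+(1-\sigma)v^2]$. The identity for $c_T^2$ also appears in Ref.~\cite{phase}, which uses a different angular variable.

\subsection{The coupling for a given potential}

Let $V>0$ be smooth on $[\phi_0,\phi_m)$, where either $\phi_m=\infty$ or $V\to0$ at $\phi_m$. Assume that, for some $\mu\geq1$,
\begin{equation}\label{hypV}
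\kappa\geq c\geq\sqrt{2/3},\qquad \left|\frac{d\ln\kappa}{d\ln V}\right|\leq\mu .
\end{equation}
Let the desired scalar spectrum $\mathcal P(N)$ be smooth and positive on $0\leq N\leq N_1$, with
\begin{equation}
p\equiv\frac{\mathcal P'}{2\mathcal P},\qquad |p|\leq\frac1{50},\qquad |p'|\leq\frac1{50}.
\end{equation}
This allows $|n_s-1|\leq0.04$. It covers both $n_s=0.9649\pm0.0042$ from Planck \cite{Planck} and $n_s=0.9743\pm0.0034$ from the combination with ACT, lensing and DESI \cite{ACT}.

Choose $r_0=48s_0^2>0$ with
\begin{equation}\label{hyps}
s_0\leq\frac1{30}\quad(\mu=1),\qquad s_0\leq\frac{e^{-N_1/50}}{30\mu}\quad(\mu>1),
\end{equation}
and normalize the potential by $V(\phi_0)=72\pi^2s_0^2\,\mathcal P(0)$. For $\mu=1$ this admits every $r_0\leq0.053$. If $\phi_m$ is finite, we also need room for the exit,
\begin{equation}\label{room}
\phi_m-\phi_1>13s_1 ,
\end{equation}
where the subscript 1 denotes values at $N_1$ on the solution built below. This always holds for small enough $r_0$, because $\phi_1\to\phi_0$ and $s_1\to0$ as $s_0\to0$.

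Our main result is that there exist a smooth coupling $\xi(\phi)$ and an exact solution starting at $\phi_0$ with the following properties.
\begin{itemize}
\item[(a)] For $0\leq N\leq N_1$ we have $0<\epsilon<0.05$ and $V/(72\pi^2s^2)=\mathcal P$. As shown in Sec.~II\,E, at leading order the scalar spectrum is then $\mathcal P$ and $r=48s^2$.
\item[(b)] The coupling is constant after a time $N_2<N_1+1/6$. If $c\geq3/2$, inflation is over by a finite time $N_e$.
\item[(c)] Throughout this evolution $Q_s,Q_T>0$, $c_s^2>0.4$ and $c_T^2\geq0.85$. The inflationary solution is a local attractor.
\item[(d)] For $c\geq3/2$ the total excursion up to $N_e$ obeys, with $r\equiv48s^2$,
\begin{equation}\label{main}
\Delta\phi\leq\frac{1.08}{\sqrt{1+3c^2/2}}\int_0^{N_1}\sqrt{\frac r8}\,dN+\frac{0.42}{c-\sqrt2}.
\end{equation}
The first term bounds the excursion up to $N_1$ for every $c\geq\sqrt{2/3}$.
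\end{itemize}

We first construct the solution for $N\leq N_1$. Take $s=[V(\phi)/72\pi^2\mathcal P(N)]^{1/2}$ as a definition. Then
\begin{equation}\label{sp}
s'/s=-G-p,
\end{equation}
and Eq.~\eqref{s} becomes $G=(1-s^2)E-s^2p$. This is an algebraic equation for the angle,
\begin{equation}\label{F}
F\equiv\gamma\cos\theta-(1-s^2)\left[\sin\theta+s(1+2\cos^2\theta)\right]+sp(1+s\sin\theta)=0 .
\end{equation}
Suppose for now that $s\leq s_*\equiv1/(30\mu)$. Since $\gamma\geq1$, $F$ is positive at $\theta=0$ and negative at $\theta=\pi/2$. In between,
\begin{equation}\label{Ft}
-F_\theta=\gamma\sin\theta+\cos\theta\left[(1-s^2)(1-4s\sin\theta)-s^2p\right]>\gamma\sin\theta .
\end{equation}
So there is a unique root $\theta\in(0,\pi/2)$, and it is smooth in $\phi$ and $N$. Equation \eqref{phi} is now a regular first order equation for $\phi(N)$, and its solution determines $\xi$ through Eq.~\eqref{xi}.

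To locate the root, put $\vartheta=\arctan\gamma\geq\pi/4$ and write Eq.~\eqref{F} as
\begin{gather}
\sqrt{1+\gamma^2}\,\sin(\vartheta-\theta)=\gamma\cos\theta-\sin\theta=sB,\label{B}\\
B=(1-s^2)(1+2\cos^2\theta)-s\sin\theta-p(1+s\sin\theta).\nonumber
\end{gather}
From $0<B<3.03$ we get $0<\vartheta-\theta<0.072$. Hence $\sin\theta>0.65$ and $\cos\theta<0.76$, which improves the bound to $B<2.2$. Expanding $\cos\theta=\cos[\vartheta-(\vartheta-\theta)]$ and using $G=s(\sin\theta+sB)/(1+\sigma)$, we find
\begin{equation}\label{est}
\cos\theta\leq\frac{1+sB}{\sqrt{1+\gamma^2}}<\frac{1.08}{\sqrt{1+\gamma^2}},\qquad 0.62s<G<1.08s .
\end{equation}

The assumption $s\leq s_*$ is preserved. For $\mu=1$, Eqs.~\eqref{sp} and \eqref{est} give $s'<0$ at $s=1/30$. For $\mu>1$ it follows from $s'/s\leq1/50$ and Eq.~\eqref{hyps}. Both $\phi'$ and $V'/V$ are bounded, so the solution exists up to $N_1$. Inserting Eq.~\eqref{est} into Eq.~\eqref{phi} gives the first term of Eq.~\eqref{main}.

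We also need to bound $\sigma'$. We have $|s'/s|<0.056$, $|\gamma'/\gamma|\leq2\mu G<0.072$ and $|F_s|<2.2$. Differentiating $F=0$ and using Eq.~\eqref{Ft},
\begin{equation}
0.65\,|\theta'|\leq|\gamma'|\cos\theta+|F_ss'|+|F_pp'|<0.078+0.005+0.001 .
\end{equation}
Thus $|\theta'|<0.13$, and
\begin{equation}\label{sig}
|\sigma'/\sigma|=|s'/s+\theta'\cot\theta|<1/4 .
\end{equation}
It follows that $3\sigma/4<\epsilon<5\sigma/4+3v^2<0.05$, which proves (a).

\subsection{The exit from inflation}

For $N>N_1$ we prescribe $\sigma(N)$ and solve Eq.~\eqref{phi} together with Eq.~\eqref{s} in the form
\begin{equation}\label{v}
vv'=\frac{1-s^2}{1+\sigma}\,\Phi-\sigma\sigma' .
\end{equation}
At $N_1$ the strict inequalities $\gamma v>\sigma$, $\sigma<s_*$ and $v<1/4$ hold, the first by Eq.~\eqref{B}. We continue $\sigma$ smoothly and turn $\sigma'$ down to $-1/4$, over an interval so short that these inequalities persist. After that we keep
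\begin{equation}\label{off}
4\sigma\leq-\sigma'\leq1/4
\end{equation}
until $\sigma$ vanishes, with all its derivatives, at a time $N_2\leq N_1+5\sigma_1$. This is possible because $4\sigma<1/4$ and a linear decrease would take only $4\sigma_1$ $e$-folds. For $N\geq N_2$ we set $\sigma=0$, so that $\xi$ is constant and the theory is Einstein gravity.

We must check that $v$ stays positive while Eq.~\eqref{off} holds. Consider the region $\sigma/\gamma\leq v\leq1/4$. The function $\gamma v-3v^2$ is concave in $v$. It is at least $\sigma-3\sigma^2$ at the left end and at least $1/16>\sigma$ at the right end. Therefore $\Phi\geq-4\sigma^2$ in this region, and Eqs.~\eqref{v} and \eqref{off} give $v'\geq0$. On the boundary $\gamma v=\sigma>0$ we have $G\leq\sigma$, so
\begin{equation}
(\gamma v-\sigma)'\geq-2\mu\sigma^2+4\sigma>0 .
\end{equation}
The solution cannot cross this boundary, and it cannot decrease while $v\leq1/4$. Hence $v$ has a positive lower bound.

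Since $\phi'<\sqrt6$, the field moves by less than $13\sigma_1$ before $N_2$. By Eq.~\eqref{room} it stays in a compact interval on which $\gamma$ is bounded. Equation \eqref{s} gives $({\rm artanh}\,s)'\leq\gamma$, so $s<1$ is preserved as well.

Now let $c\geq3/2$. On the line $3v^2=1$ we have $\Phi=\gamma/\sqrt3-1-\sigma-\sigma^2>0$ and $\sigma'\leq0$, so this line can only be crossed upward. Beyond it $\epsilon\geq\sigma+1/(1+\sigma)\geq1$. Let $N_e$ be the time of crossing. Equations \eqref{h} and \eqref{phi} imply the identity
\begin{equation}
(\kappa-\sqrt6\,v)\,d\phi=2\sigma\,dN-d\ln(1-s^2).
\end{equation}
Between $N_1$ and $N_e$ we have $\sqrt6\,v\leq\sqrt2$, $1-s^2\geq2/3-1/900$ and $\int2\sigma\,dN\leq1/90$. Therefore
\begin{equation}
\int_{\phi_1}^{\phi}(\kappa-\sqrt2)\,d\phi<0.42 .
\end{equation}
This bounds both $\phi-\phi_1$ and $\ln(V_1/V)=\int\kappa\,d\phi$. As $\phi'$ is bounded below, $N_e$ must be finite. We also obtain the second term of Eq.~\eqref{main}, which completes the proof of (b) and (d).

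\subsection{Stability}

Along the whole solution $0\leq\sigma\leq1/30$, $v>0$, $s<1$ and $-1/4\leq\sigma'\leq\sigma/4$. Equation \eqref{Q} then gives $Q_s,Q_T>0$. Using $W\leq1$, $Wv^2\leq1.07\sigma^2$ and $v^2<1-\sigma^2$ in Eq.~\eqref{c}, we get
\begin{align}
c_s^2&\geq1-2W\left(\sigma+\tfrac14+2v^2\right)>0.4,\\
c_T^2&=1+2\sigma-\frac{2\sigma'}{1+\sigma}-\frac{6\sigma v^2}{1-\sigma^2}\geq1-\frac92\sigma\geq0.85 .
\end{align}
These bounds do not depend on how steep the potential is.

For the attractor property we adapt the Hamilton-Jacobi argument of Salopek and Bond \cite{SB}. Keep $V$ and $\xi$ fixed, and regard $h$ as a function of $\phi$ along each solution. Then
\begin{equation}
h=H-2\xi_\phi\dot\phi H^2,\quad -2h_\phi=\dot\phi+4\xi_\phi H^3,\quad V=3H^2-12\xi_\phi\dot\phi H^3-\tfrac12\dot\phi^2 .
\end{equation}
Let a tilde denote a linear homogeneous perturbation at fixed $\phi$, let $\tilde w$ be the perturbation of $\dot\phi$, and put $g=4\xi_\phi H^2=\delta/u$. The three equations give
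\begin{equation}
\tilde h=(1-\delta)\tilde H-\tfrac12g\tilde w,\quad -2\tilde h_\phi=3g\tilde H+\tilde w,\quad (6-9\delta)\tilde H=(3g+u)\tilde w .
\end{equation}
They combine into $u\tilde h_\phi=-3\tilde h$, so $\tilde h\propto e^{-3N}$ exactly. Moreover,
\begin{equation}
\frac{\tilde w}{\dot\phi}=\frac{(6-9\delta)\,\tilde h}{H\left[(1-\delta)u^2+\frac32\delta^2\right]},
\end{equation}
which equals $\tilde h/(Hs^2)$ times a bounded factor. For $N\leq N_1$ we have $(\ln Hs^2)'>-0.2$, so the relative perturbation decays at least as fast as $e^{-2.8N}$. This proves (c).

\subsection{The observables}

So far no approximation has been made. For the spectra we use the standard expressions at horizon crossing \cite{Hwang,KYY},
\begin{equation}\label{spec}
P_\zeta=\frac{H^2}{4\pi^2Q_sc_s^3},\qquad P_T=\frac{2H^2}{\pi^2Q_Tc_T^3}.
\end{equation}
Their relative corrections are of first order in $\epsilon$ and in the logarithmic derivatives of the corresponding $Q$ and speed.

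We call a solution slowly varying if $s$, $u'/u$ and $\delta'/\delta$ are $O(\eta)$ with $\eta\ll1$, and each further derivative brings another factor of $\eta$. Our solution has this property for $N\leq N_1$, provided that $s=O(\eta)$, $d^jp/dN^j=O(\eta^{j+1})$, and the derivatives of $\ln\kappa$ with respect to $\ln V$ are bounded. To see this, divide Eq.~\eqref{F} by $\gamma$. The root is then a smooth function of $(1/\gamma,s,p)$ up to and including $1/\gamma=0$, and $\sin\theta$ and $\gamma\cos\theta$ are smooth and bounded away from zero. The logarithmic derivatives of $s$ and $\gamma$ are $O(\eta)$ by Eqs.~\eqref{sp} and \eqref{est}, and the chain rule gives the claim uniformly in $c$.

The rest of this subsection applies to any slowly varying solution with $\gamma\geq1$, for any coupling. By Eqs.~\eqref{h}, \eqref{Q} and \eqref{c}, the quantities $Q_s/6s^2$, $Q_T$, $c_s$, $c_T$ and $3H^2/V$ are all $1+O(s)$, with derivatives $O(s\eta)$. Up to relative errors $O(\eta)$, Eq.~\eqref{spec} therefore gives
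\begin{equation}\label{obs}
P_\zeta=\frac{V}{72\pi^2s^2},\qquad r=48s^2=8u^2+12\delta^2,\qquad n_T=-2G .
\end{equation}
For our solution this means $P_\zeta=\mathcal P$ and $n_s-1=2p+O(\eta^2)$. The term $12\delta^2$ is usually regarded as higher order, but here it is $\gamma^2$ times $8u^2$.

Dividing Eq.~\eqref{s} by $s$, we get
\begin{equation}
\sqrt{1+\gamma^2}\,\sin(\vartheta-\theta)=\gamma\cos\theta-\sin\theta=s\left[1+2\cos^2\theta+O(\eta)\right].
\end{equation}
Thus $\tan\theta=\gamma[1+O(s)]$: the slope of the potential fixes the angle. Substituting into Eqs.~\eqref{phi}, \eqref{obs} and \eqref{xi}, we obtain, again up to relative errors $O(\eta)$,
\begin{gather}
|\phi'|=\sqrt{\frac{r/8}{1+3\kappa^2/2}},\label{lyth}\\
r=\left(12+\frac{8}{\kappa^2}\right)n_T^2,\label{cons}\\
1-\lambda_{\rm eff}=\frac{3s}{\sin\theta}=3\sigma\left(1+\gamma^{-2}\right).\label{leff}
\end{gather}

Equation \eqref{lyth} replaces the Lyth relation. It shows that at leading order no other coupling gives a shorter excursion at the same $r$ on the same potential. Equation \eqref{cons} turns $\mathcal{SC}$II into the window
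\begin{equation}\label{window}
12\,n_T^2<r\leq\left(12+8/c^2\right)n_T^2 .
\end{equation}
For $c=1$ and $r=0.01$ it requires $0.022<|n_T|<0.029$, about twenty times the Einstein value $r/8$. A contribution to $n_T$ proportional to $\sqrt r$ was found earlier for a coupling to the squared Weyl tensor, with a free coefficient \cite{Baumann}. Here $\mathcal{SC}$II fixes the coefficient to a narrow range. The models with $c_T=1$ \cite{OO} have $\delta'/\delta=1-\epsilon$ and lie outside the slowly varying class.

In summary, the two swampland criteria do not force $r$ to be small. At fixed $r$ and $n_s$, both terms in Eq.~\eqref{main} fall as $1/c$, so a steeper potential makes $\mathcal{SC}$I easier to satisfy. The observable which the criteria constrain is the tensor tilt.

\section{The models}

We first test the coupling of Ref.~\cite{YG}, and then apply our construction to three potentials. In those three examples we take $N_1=60$ and a constant tilt $n_s=0.974$, so that $p=-0.013$ and $e^{-pN_1}=2.18$. The values quoted for $r$ refer to $N=0$.

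\subsection{The reciprocal coupling}

For $\xi=3\lambda/(4V)$ we have $\lambda_{\rm eff}=\lambda$, and Eq.~\eqref{xi} gives $\gamma v=(1-s^2)\sigma/[\lambda(1+\sigma)^2]$. For downhill motion on any monotonic potential it follows that
\begin{equation}
\Phi\leq\frac{1-\lambda}{\lambda}\sigma-\sigma^2-3v^2\leq s(s_\lambda-s),\qquad s_\lambda=\frac{1-\lambda}{\lambda}.
\end{equation}
The field cannot turn around, since $s'=s_\lambda\sin\theta>0$ at $s=0$. So $s$ decreases whenever it exceeds $s_\lambda$, and the region $s\leq s_\lambda$ is invariant. In this region Eq.~\eqref{h} gives
\begin{equation}
H\geq h\geq h(0)\,e^{-(s_\lambda+3s_\lambda^2)N}.
\end{equation}
For $0.8\leq\lambda<1$, $aH$ grows without bound and there is no exit. This extends the result of Ref.~\cite{Bruck} to all monotonic potentials. Adding a constant to $V$ in the denominator of $\xi$ can end inflation, but only outside the regime in which that constant is negligible, which is the regime used in Ref.~\cite{YG}.

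On the slowly varying solution, Eq.~\eqref{leff} gives $s=(1-\lambda)\gamma/(3\sqrt{1+\gamma^2})$. From Eq.~\eqref{obs} we then find
\begin{equation}\label{corr}
r=\frac{8(1-\lambda)^2\kappa^2}{1+\gamma^2},\qquad
1-n_s=\frac{2(1-\lambda)\gamma^2}{3(1+\gamma^2)}\left[1-\frac{2}{1+\gamma^2}\frac{d\ln\kappa}{d\ln V}\right].
\end{equation}
The formulas of Ref.~\cite{YG} lack the factors $1+\gamma^2$. The reason is that the standard approximation drops terms of order $\epsilon$ next to $1-\lambda$, while its own result $\epsilon=(1-\lambda)\kappa^2/2$ makes this legitimate only for $\kappa\ll1$. For the background, the same factor is contained in Approximation I of Ref.~\cite{Pozdeeva}.

The first example of Ref.~\cite{YG} is the quadratic potential with $1-\lambda=5\times10^{-5}$ and $\kappa=18.2$. Equation \eqref{corr} gives $1-n_s\simeq3\times10^{-5}$ and $r\simeq1.3\times10^{-8}$. The second is the E-model with $\alpha=1-\lambda=10^{-4}$ and $\kappa=1.9$, where $d\ln\kappa/d\ln V\simeq-43$. It gives $1-n_s\simeq8\times10^{-4}$ and $r\simeq5\times10^{-8}$. Both are excluded by the measured tilt.

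\subsection{The exponential potential}

For $V=V_0e^{-c\phi}$ with $\phi_0=0$ we may take $\mu=1$ and $\phi_m=\infty$, so every $r\leq0.053$ is allowed. As an example let $c=4$ and $r=0.01$, so that $s_0=0.0144$. At $s=s_0$, Eq.~\eqref{B} gives $\sin\theta>0.97$ and hence $G>0.95s_0>|p|$. Thus $s\leq s_0$ up to $N_1$, and Eq.~\eqref{main} gives
\begin{equation}
\Delta\phi<0.63,
\end{equation}
including the exit. In Einstein gravity, sixty $e$-folds at this $r$ would need $\Delta\phi\simeq2.1$.

At leading order the coupling before the exit is elementary. Since $\sigma\propto s$ and $G=\sigma$, we have $\sigma'/\sigma=-p-\sigma$ and $V'/V=-2\sigma$, so $\sigma+p\propto\sqrt V$. Integrating Eq.~\eqref{leff} with $K=1+2/(3c^2)$, we get
\begin{gather}
\xi=\frac34\left(\frac\lambda V+\frac{\beta}{\sqrt{V_0V}}\right),\\
\lambda=1-\frac32K(1-n_s),\qquad \beta=3K(1-n_s)-\frac12\sqrt{3Kr}.
\end{gather}
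One extra term thus makes $n_s$ and $r$ independent. The example above has $\lambda\simeq0.959$ and $\beta\simeq-0.007$, and the case $\beta=0$ is the power-law inflation of Ref.~\cite{GS09}. With $K=1$, the same expression holds for the other potentials covered by Sec.~II when $\kappa\gg1$.

\subsection{The power-law potential}

In this example and the next, the field rolls toward $\phi=0$, and the reflection $\phi\to-\phi$ is understood. For $V\propto\phi^n$ we have $\kappa=n/\phi$ and $|d\ln\kappa/d\ln V|=1/n$, so we may take $\mu=1$ for $n\geq1$. For $n=2$ the definition of $s$ gives $s_1=s_0(\phi_1/\phi_0)e^{-pN_1}$, and Eq.~\eqref{room} reduces to
\begin{equation}
\phi_0>13s_0e^{-pN_1}\simeq4.1\sqrt r .
\end{equation}
Inflation ends before the field reaches the minimum, so $\Delta\phi<\phi_0$. Choosing $\phi_0=0.5$, we obtain
\begin{equation}
n_s=0.974,\qquad r=0.01,\qquad |V_\phi|/V\geq4,\qquad \Delta\phi<0.5,
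\end{equation}
with $n_T\simeq-0.028$. The choice $\phi_0=0.8$, for which $|V_\phi|/V\geq2.5$, covers the whole allowed range $0<r\leq0.036$. In each case $\xi$ is constant before the field reaches the minimum, so reheating proceeds as in Einstein gravity.

\subsection{The E-model}

For $V\propto(1-e^{-b\phi})^2$ with $b=\sqrt{2/(3\alpha)}$ \cite{KL}, we have
\begin{equation}
\kappa=\frac{2b}{e^{b\phi}-1},\qquad \left|\frac{d\ln\kappa}{d\ln V}\right|=\frac{e^{b\phi}}2 .
\end{equation}
Take $\alpha=1$ and $\phi_0=0.8$. Then $\kappa\geq1.77$ and we may set $\mu=1$. Since $1-e^{-b\phi_1}\leq b\phi_1$, Eq.~\eqref{room} holds if
\begin{equation}
13\,b\,s_0e^{-pN_1}<1-e^{-b\phi_0},
\end{equation}
which is true for $r\leq0.02$. Hence every $r$ in this range is obtained with $n_s=0.974$ and $\Delta\phi<0.8$. Inflation takes place entirely on the steep side of the potential, and the plateau is not used.

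\section{Conclusion}

A Gauss-Bonnet coupling can reconcile single field inflation with the two swampland criteria, although the examples proposed with the reciprocal coupling do not. For every potential obeying Eq.~\eqref{hypV}, and every $r$ allowed by Eqs.~\eqref{hyps} and \eqref{room}, we constructed a coupling with an exact, linearly stable inflationary solution that exits to Einstein gravity. Its scalar spectrum can be prescribed at leading order, and its excursion obeys Eq.~\eqref{main}. For the quadratic potential, $n_s=0.974$ and any $r\leq0.036$ are compatible with $|V_\phi|/V\geq2.5$ and $\Delta\phi<0.8$. There is no lower limit on $r$, so the very small values demanded by trans-Planckian censorship \cite{TCC} are also accessible.

These results concern the action as a low energy theory, and they do not provide an embedding in quantum gravity. The coupling has to be matched to the potential, since Eq.~\eqref{leff} requires a cancellation at the level of $4\%$ for $r=0.01$. Gravitational waves are slightly superluminal during inflation, with $c_T^2-1\simeq2\sigma$. Moreover, $\tan\theta\simeq\gamma$ means that $4|\xi_\phi|H^2\simeq\kappa$ for every slowly varying solution, so the coupling length $|\xi_\phi|^{1/2}$ is at least of the order of the Hubble radius. Causality bounds derived in flat space place new physics at about this length \cite{causality}, and we leave open whether a consistent completion exists.

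The mechanism can nevertheless be tested. A detection of tensor modes with a tilt outside the window \eqref{window} would exclude slowly varying Gauss-Bonnet inflation with $|V_\phi|/V\geq c$, for every potential and every coupling.

\end{document}
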